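\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of multiplicity]
{Normalized standing waves to the upper critical Choquard equation: a short proof of multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X. Li's theorem that the problem
\begin{equation*}
-\Delta u=\lambda u+(I_\alpha\ast|u|^{p})|u|^{p-2}u+\mu|u|^{q-2}u\ \text{ in }\R^N,\qquad \int_{\R^N}|u|^2=a,
\end{equation*}
with $N\geq3$, $\alpha\in(0,N)$, $p=\frac{N+\alpha}{N-2}$ and $2<q<2+\frac4N$, has a ground state and a second solution in an explicit range of $\mu,a>0$, endpoint included. Both solutions are found by direct minimization. The main step is to combine a function $u$ with a truncated bubble $v$ as $\sqrt{u^2+v^2}$ instead of $u+tv$. This gives both the strict energy bound and the existence of a minimizer, with no distinction of cases in $N$, $\alpha$ or $q$.
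\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns standing waves with a given mass for the equation
\begin{equation}\label{e:time}
i\partial_t\psi+\Delta\psi+(I_\alpha\ast|\psi|^{p})|\psi|^{p-2}\psi+\mu|\psi|^{q-2}\psi=0,\quad (t,x)\in\R\times\R^N .
\end{equation}
Here $I_\alpha(x)=\frac{\Gamma((N-\alpha)/2)}{\Gamma(\alpha/2)\pi^{N/2}2^\alpha}|x|^{\alpha-N}$ is the Riesz potential, and throughout
\begin{equation*}
N\geq3,\quad \alpha\in(0,N),\quad p=\frac{N+\alpha}{N-2},\quad 2<q<2+\frac4N,\quad \mu>0 .
\end{equation*}
Equations of this type model polarons and one-component plasmas; see \cite{Lieb} and the survey \cite{MVS-guide}.

A wave $\psi=e^{-i\lambda t}u(x)$ of mass $a>0$ solves \eqref{e:time} when
\begin{equation}\label{e:main}
\begin{cases}
-\Delta u=\lambda u+(I_\alpha\ast|u|^{p})|u|^{p-2}u+\mu|u|^{q-2}u,\quad x\in\R^N,\\
u\in S_a:=\{u\in H^1(\R^N):\|u\|_2^2=a\},
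\end{cases}
\end{equation}
the number $\lambda\in\R$ being one of the unknowns. We abbreviate
\begin{equation*}
A(u):=\|\nabla u\|_2^2,\quad D(u):=\int_{\R^N}(I_\alpha\ast|u|^p)|u|^p,\quad Q(u):=\|u\|_q^q,\quad M(u):=\|u\|_2^2 .
\end{equation*}
The solutions of \eqref{e:main} are the critical points on $S_a$ of the $C^1$ functional
\begin{equation*}
E(u):=\frac12A(u)-\frac1{2p}D(u)-\frac\mu qQ(u).
\end{equation*}

\begin{definition}
Let $c_a^g$ be the infimum of $E$ over all solutions of \eqref{e:main}. A solution of energy $c_a^g$ is called a ground state, and $\mathcal G_a$ is the set of ground states.
\end{definition}

The local counterpart of \eqref{e:main} has $|u|^{2^*-2}u$ in place of the convolution term. For it, Soave \cite{Soave} obtained a ground state as a local minimizer, and Jeanjean, Jendrej, Le and Visciglia \cite{JJLV} proved compactness of minimizing sequences and stability. A second solution was found by Jeanjean and Le \cite{JL} for $N\geq4$, using $u+tv$ with a bubble $v$ far from the ground state $u$. Wei and Wu \cite{WW} settled $N=3$ by placing the bubble at the peak of $u$, in the manner of Tarantello \cite{Tar}. Chen and Tang \cite{CT} later gave a simpler minimax scheme for producing Palais--Smale sequences, together with an energy estimate that treats all $N\geq3$ alike.

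Problem \eqref{e:main} was solved by Li \cite{Li}. The convolution term causes an extra difficulty, because the expansion of $D(u+tv)$ depends on $N$ and $p$. The energy estimate in \cite{Li} therefore uses two constructions and separates the cases $N=3$, $N\geq4$ with $p\geq2$, and $p<2$. Ding and Wang \cite{DW} meet a similar dependence on $N$ and $\alpha$ for a nonlocal perturbation. Our aim is a proof that needs no such expansion.

To state the results, put
\begin{equation*}
\gamma_q:=\frac N2-\frac Nq,\qquad \theta:=q\gamma_q\in(0,2),\qquad \beta:=\frac{q(1-\gamma_q)}2\in(0,1).
\end{equation*}
With $S_\alpha$ and $C_{N,q}$ the sharp constants of Lemma \ref{l:sharp}, let
\begin{gather*}
K:=\frac{2p-\theta}{2p(2-\theta)S_\alpha^{p}}
\left(\frac{p(2-\theta)C_{N,q}^qS_\alpha^{p}}{q(p-1)}\right)^{\frac{2p-2}{2p-\theta}},\qquad
\rho_0:=\left(\frac{p(2-\theta)S_\alpha^{p}}{2p-\theta}\right)^{\frac1{p-1}},\\
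V_a:=\{u\in S_a:A(u)<\rho_0\},\qquad m_a:=\inf_{V_a}E .
\end{gather*}
Our standing hypothesis is that of \cite{Li}:
\begin{equation}\label{e:H}
\mu a^{\beta}\leq(2K)^{\frac{\theta-2p}{2(p-1)}} .
\end{equation}

\begin{theorem}\label{t:ground}
Assume \eqref{e:H}. Then:

(1) $m_a<0$, and $m_a$ is attained in $V_a$, at a critical point of $E|_{S_a}$.

(2) $c_a^g=m_a$, and $\mathcal G_a$ is the set of minimizers of $E$ on $V_a$.

(3) $\mathcal G_a$ is compact modulo translations.

(4) $\mathcal G_a$ contains a positive, radial, non-increasing function $u_+$.

(5) Every element of $\mathcal G_a$ solves \eqref{e:main} with $\lambda<0$.
\end{theorem}

The second solution is described by means of the Poho\v{z}aev set. Let
\begin{gather*}
P(u):=A(u)-D(u)-\mu\gamma_qQ(u),\qquad \mathcal P_a:=\{u\in S_a:P(u)=0\},\\
\mathcal P_{a,-}:=\{u\in\mathcal P_a:E(u)>0\},\qquad \sigma_a:=\inf_{\mathcal P_{a,-}}E .
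\end{gather*}

\begin{theorem}\label{t:second}
Assume \eqref{e:H}. Then \eqref{e:main} has a positive, radial, non-increasing solution $u_-$ such that
\begin{equation*}
0<E(u_-)=\sigma_a<m_a+\frac{2+\alpha}{2(N+\alpha)}S_\alpha^{\frac{N+\alpha}{2+\alpha}} .
\end{equation*}
Since $m_a<0$, this solution does not belong to $\mathcal G_a$.
\end{theorem}

Theorem \ref{t:second} is the main result, and its proof rests on Lemma \ref{l:key}. That lemma says that a nonzero radial non-increasing function $u$, which need not solve any equation, can absorb a bubble at a strict gain. We take a truncated bubble $v$ supported near the peak of $u$ and form $z=\sqrt{u^2+v^2}$. Then the following three things happen.
\begin{itemize}
\item $D(z)\geq D(u)+D(v)$, by the Cauchy--Schwarz inequality.
\item The quotient $Q/M$ does not decrease, so the mass can be restored for free.
\item $A(z)$ is smaller than $A(u)+A(v)$ by the energy of the phase of $u+iv$, and this exceeds the cost of the truncation.
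\end{itemize}
The lemma gives the upper bound for $\sigma_a$, and it also rules out bubbling along a minimizing sequence. As a result we need no minimax principle, no Palais--Smale sequence, and no estimate of the $L^2$ or $L^q$ norm of a bubble.

The same variational description yields the shape of all solutions at the level $\sigma_a$.

\begin{theorem}\label{t:shape}
Assume \eqref{e:H}, and let $u$ solve \eqref{e:main} with $E(u)=\sigma_a$. Then $|u|$ is positive, and is radial and non-increasing about some point. If $p\geq2$, there are $C,\delta,r_0>0$ such that $|u(x)|\leq Ce^{-\delta|x|}$ for $|x|\geq r_0$.
\end{theorem}

\begin{remark}
These statements are due to Li \cite[Theorems 1.3, 1.5 and 1.7]{Li}, under the same hypotheses, and only the proofs are at issue here. No lemma of \cite{Li} is assumed. The two theorems of \cite{Li} on stability and instability require further restrictions on $\alpha$ and the Cauchy theory for \eqref{e:time}, and we do not reprove them.
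\end{remark}

\begin{remark}
Several ingredients are borrowed. The fiber maps come from \cite{Jeanjean,Soave}, the well $V_a$ from \cite{JJLV}, and the use of bubbles from \cite{BN}. The position of the bubble and the dilation \eqref{e:hat} are as in \cite{WW}. The idea of treating equality in \eqref{e:H} through the incompatibility of two families of optimizers is from \cite{Li}. The inequality $A(\sqrt{u^2+v^2})\leq A(u)+A(v)$ is the classical convexity inequality for gradients \cite[Theorem 7.8]{LL}. Merging two profiles so as to lower the Dirichlet integral strictly is also the idea of Shibata's rearrangement \cite{Shibata}. We have not seen Lemma \ref{l:key} in the literature.
\end{remark}

Section 2 lists the standard tools. Theorems \ref{t:ground}, \ref{t:second} and \ref{t:shape} are proved in Sections 3, 4 and 5.

\smallskip
\textbf{Notation}: Functions may be complex valued, $2^*=\frac{2N}{N-2}$, and $B_R$ is the open ball of radius $R$ about the origin. We write $u^*$ for the symmetric decreasing rearrangement of $|u|$.

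\section{Preliminaries}

The first lemma is taken from \cite{GY} and \cite{Weinstein}.

\begin{lemma}\label{l:sharp}
There are optimal constants $S_\alpha,C_{N,q}>0$ such that
\begin{equation}\label{e:sharp}
S_\alpha D(u)^{1/p}\leq A(u),\qquad Q(u)\leq C_{N,q}^qM(u)^\beta A(u)^{\theta/2}
\end{equation}
on $D^{1,2}(\R^N)$ and $H^1(\R^N)$ respectively. The function $(1+|x|^2)^{-\frac{N-2}2}$ gives equality in the first inequality.
\end{lemma}

For the next lemma, see \cite[Lemma 1.21, Corollary 1.26 and Lemma 1.32]{Willem}. The splitting of $D$ is the nonlocal Brezis--Lieb lemma \cite{GY,MVS}.

\begin{lemma}\label{l:weak}
Let $\{u_n\}$ be bounded in $H^1(\R^N)$.

(1) If $Q(u_n)\not\to0$, then a subsequence of translates of $u_n$ has a nonzero weak limit.

(2) If the $u_n$ are radial, then a subsequence converges in $L^q(\R^N)$.

(3) If $u_n\to u$ weakly and a.e., then $F(u_n)=F(u)+F(u_n-u)+o(1)$ for each $F\in\{A,D,Q,M\}$.
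\end{lemma}

We also use the P\'olya--Szeg\H{o} and Riesz inequalities, the latter with its case of equality; see \cite{Lieb} and \cite[Theorems 3.7, 3.9 and Lemma 7.17]{LL}.

\begin{lemma}\label{l:rearr}
For $u\in H^1(\R^N)$ we have $M(u^*)=M(u)$, $Q(u^*)=Q(u)$, $A(u^*)\leq A(|u|)\leq A(u)$ and $D(u^*)\geq D(u)$. If $D(u^*)=D(u)$, then $|u|$ is a translate of $u^*$.
\end{lemma}

\begin{lemma}\label{l:poh}
Every solution $u$ of \eqref{e:main} lies in $\mathcal P_a$ and has $\lambda<0$. If $u\geq0$, then $u>0$.
\end{lemma}

\begin{proof}
The Poho\v{z}aev identity \cite{LM} reads
\begin{equation*}
\frac{N-2}2\big(A(u)-D(u)\big)=\frac{N\lambda}2a+\frac{\mu N}qQ(u).
\end{equation*}
(Its proof, by local regularity and testing with a cut-off of $x\cdot\nabla\bar u$, does not depend on the sign of $\lambda$ or on $u$ being real.) Testing the equation with $\bar u$ gives $A(u)-D(u)=\lambda a+\mu Q(u)$. Together these give $P(u)=0$ and $\lambda a=-\mu(1-\gamma_q)Q(u)<0$. If $u\geq0$, then $-\Delta u-\lambda u\geq0$, and the strong maximum principle applies.
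\end{proof}

Two dilations will be used. The first, $u_\tau(x):=\tau^{N/2}u(\tau x)$ for $\tau>0$, preserves $M$ and defines the fiber map
\begin{equation}\label{e:fiber}
\Psi_u(\tau):=E(u_\tau)=\frac{\tau^2}2A(u)-\frac{\tau^{2p}}{2p}D(u)-\frac{\mu\tau^\theta}qQ(u),\qquad \Psi_u'(1)=P(u).
\end{equation}
The second restores the mass. For $u\neq0$, let $\hat u(x):=s^{\frac{N-2}2}u(sx)$ with $s^2=M(u)/a$. Then
\begin{equation}\label{e:hat}
\hat u\in S_a,\quad A(\hat u)=A(u),\quad D(\hat u)=D(u),\quad Q(\hat u)=\Big(\frac a{M(u)}\Big)^{\beta}Q(u).
\end{equation}

\section{Existence of the ground states}

Let $\kappa:=\frac{p-1}{2p-\theta}$. By \eqref{e:sharp} and the definition of $\rho_0$,
\begin{equation}\label{e:kappa}
E(u)\geq\kappa A(u)-\frac\mu qQ(u)\qquad\text{whenever }A(u)\leq\rho_0 .
\end{equation}
Since $2K=\rho_0^{1-p}\big(C_{N,q}^q\rho_0^{p-1}/(q\kappa)\big)^{\frac{2p-2}{2p-\theta}}$, hypothesis \eqref{e:H} says exactly that
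\begin{equation}\label{e:H2}
\frac\mu qC_{N,q}^qa^\beta\rho_0^{\theta/2}\leq\kappa\rho_0 .
\end{equation}

\begin{lemma}\label{l:barrier}
If $M(u)\leq a$ and $A(u)=\rho_0$, then $E(u)>0$.
\end{lemma}

\begin{proof}
By \eqref{e:sharp}, \eqref{e:kappa} and \eqref{e:H2}, $E(u)\geq0$. If $E(u)=0$, then $u$, and hence $v=|u|$, is optimal in both inequalities \eqref{e:sharp}. The two Euler--Lagrange equations give
\begin{equation*}
c_1v^{q-1}-c_2v=-\Delta v=c_3(I_\alpha\ast v^p)v^{p-1}\geq0
\end{equation*}
with $c_1,c_2,c_3>0$. Thus $v$ omits, almost everywhere, an interval of values $(0,\delta)$. This is impossible for a nonzero function in $H^1(\R^N)$.
\end{proof}

\begin{lemma}\label{l:fiber}
Let $f(\tau)=c_1\tau^2-c_2\tau^{2p}-c_3\tau^\theta$ with $c_1,c_2,c_3>0$, and suppose that $f(\tau_0)>0$ for some $\tau_0>0$. Then $f$ has exactly two critical points $\tau^+<\tau^-$ in $(0,\infty)$, and
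\begin{equation*}
\tau^+<\tau_0,\qquad f(\tau^+)<0<f(\tau^-)=\max f,\qquad f''(\tau^-)<0 .
\end{equation*}
\end{lemma}

\begin{proof}
As a function of $\log\tau$, the quotient $f'(\tau)/\tau$ is strictly concave and tends to $-\infty$ at both ends. It is positive somewhere, because $f(0)=0<f(\tau_0)$. So $f'$ has exactly two zeros, both simple, and its signs are $-,+,-$. All the claims follow.
\end{proof}

For $u\in S_a$, Lemma \ref{l:barrier} allows us to take $f=\Psi_u$ and $\tau_0=(\rho_0/A(u))^{1/2}$. Denote the two critical points by $\tau_u^\pm$. Then $u_{\tau_u^+}$ lies in $V_a$ and has negative energy, while $u_{\tau_u^-}\in\mathcal P_{a,-}$. As $E$ is bounded on $V_a$, we conclude that
\begin{equation}\label{e:split}
-\infty<m_a<0,\qquad \mathcal P_a\subset V_a\cup\mathcal P_{a,-},\qquad \mathcal P_{a,-}=\{u\in S_a:\tau_u^-=1\}.
\end{equation}

\begin{lemma}\label{l:mass}
If $M(v)\leq a$ and $A(v)\leq\rho_0$, then $E(v)\geq m_aM(v)/a$. The inequality is strict when $0<M(v)<a$.
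\end{lemma}

\begin{proof}
We may assume $E(v)<0$. Put $s_1=a/M(v)$. For $s\in[1,s_1]$ we have $E(\sqrt s\,v)\leq sE(v)<0$, the first inequality being strict if $s>1$. By Lemma \ref{l:barrier}, $sA(v)$ never equals $\rho_0$ on this interval. Hence $\sqrt{s_1}\,v\in V_a$, and $m_a\leq E(\sqrt{s_1}\,v)\leq s_1E(v)$, strictly if $s_1>1$.
\end{proof}

\begin{proposition}\label{p:compact}
Suppose that $A(u_n)<\rho_0$, $M(u_n)\to a$ and $E(u_n)\to m_a$. Then a subsequence of translates of $u_n$ converges in $H^1(\R^N)$ to an element of $V_a$.
\end{proposition}

\begin{proof}
By \eqref{e:kappa} and $m_a<0$, $Q(u_n)\not\to0$. After translation and extraction, $u_n\to u\neq0$ weakly and a.e. Let $v_n=u_n-u$. By Lemma \ref{l:weak}(3), $A(v_n)<\rho_0$ and $M(v_n)<a$ for large $n$. Lemma \ref{l:mass} for $v_n$ then gives
\begin{equation*}
m_a=E(u)+\lim E(v_n)\geq E(u)+m_a\big(1-M(u)/a\big),
\end{equation*}
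that is, $E(u)\leq m_aM(u)/a$. Lemma \ref{l:mass} for $u$ now forces $M(u)=a$ and $E(u)=m_a$. Thus $M(v_n)$, $Q(v_n)$ and $E(v_n)$ tend to $0$, and so does $A(v_n)$ by \eqref{e:kappa}. Finally, $A(u)<\rho_0$ by Lemma \ref{l:barrier}.
\end{proof}

\textbf{Proof of Theorem \ref{t:ground}}. By Proposition \ref{p:compact}, the set of minimizers of $E$ on $V_a$ is nonempty and compact modulo translations. They are critical points, since $V_a$ is open in $S_a$. By Lemma \ref{l:poh} and \eqref{e:split}, every solution either lies in $V_a$ or has positive energy. This proves (1)--(3). If $u$ is a minimizer, then so is $u_+:=u^*$, by Lemma \ref{l:rearr}. Lemma \ref{l:poh} gives (4) and (5). \qed

\section{Existence of the second solution}

For $u\in S_a$, let $\Phi(u):=\max_{\tau>0}\Psi_u(\tau)=\Psi_u(\tau_u^-)>0$. This functional is invariant under $u\mapsto u_\tau$ and equals $E$ on $\mathcal P_{a,-}$. Therefore
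\begin{equation}\label{e:sigma}
\sigma_a=\inf_{S_a}\Phi .
\end{equation}
The contribution of a bubble to a fiber map has the form
\begin{equation*}
h_{\ell,b}(\tau):=\frac{\ell}2\tau^2-\frac b{2p}\tau^{2p},\qquad \ell\geq S_\alpha b^{1/p}.
\end{equation*}
The following lemma is the heart of the paper.

\begin{lemma}\label{l:key}
Let $u\in H^1(\R^N)$ be nonnegative, radial and non-increasing, with $0<M(u)\leq a$, and let $b>0$. Then there is $w\in S_a$ such that
\begin{equation*}
A(w)<A(u)+S_\alpha b^{1/p},\qquad D(w)\geq D(u)+b,\qquad Q(w)\geq Q(u).
\end{equation*}
In particular, $\Psi_w(\tau)<\Psi_u(\tau)+h_{\ell,b}(\tau)$ for all $\tau>0$ and $\ell\geq S_\alpha b^{1/p}$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The test function.} Define $k>0$ by $k^{q-2}=Q(u)/M(u)$. Since $\int u^2(u^{q-2}-k^{q-2})=0$, the set $\{u\geq k\}$ has positive measure. By monotonicity, $u\geq k$ on some ball $B_R$.

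Let $U$ be the positive multiple of $(1+|x|^2)^{-\frac{N-2}2}$ with $D(U)=b$, and let $U_\epsilon(x)=\epsilon^{-\frac{N-2}2}U(x/\epsilon)$. Then $D(U_\epsilon)=b$ and $A(U_\epsilon)=S_\alpha b^{1/p}$. The value $\eta$ of $U_\epsilon$ on $\partial B_R$ is $O(\epsilon^{\frac{N-2}2})$ as $\epsilon\to0$. The function $T=(U_\epsilon-\eta)_+$ vanishes outside $B_R$, and $0\leq U_\epsilon^p-T^p\leq p\eta U_\epsilon^{p-1}$. Hence
\begin{equation*}
0\leq b-D(T)\leq2p\eta\int(I_\alpha\ast U_\epsilon^p)U_\epsilon^{p-1}
=2p\eta\,\epsilon^{\frac{N-2}2}\int(I_\alpha\ast U^p)U^{p-1}=O(\epsilon^{N-2}).
\end{equation*}
The last integral is finite: by the Euler--Lagrange equation of $U$, its integrand is a multiple of $\Delta U$, and so of $(1+|x|^2)^{-\frac{N+2}2}$. Thus, for a suitable $\nu=1+O(\epsilon^{N-2})$, the function $v=\nu T$ satisfies
\begin{equation}\label{e:v}
D(v)=b,\qquad A(v)\leq S_\alpha b^{1/p}+O(\epsilon^{N-2}).
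\end{equation}
We set
\begin{equation*}
z:=\sqrt{u^2+v^2}\in H^1(\R^N),\qquad w:=\hat z .
\end{equation*}

\textbf{Step 2. The nonlocal term.} By the Cauchy--Schwarz inequality in $\R^2$, we have $z(x)z(y)\geq u(x)u(y)+v(x)v(y)$. As $p\geq1$, it follows that
\begin{equation*}
z(x)^pz(y)^p\geq u(x)^pu(y)^p+v(x)^pv(y)^p .
\end{equation*}
Integrating against $I_\alpha(x-y)$ gives $D(w)=D(z)\geq D(u)+b$.

\textbf{Step 3. The local term.} We have $z\geq u$ everywhere, and $z\geq k$ where $v\neq0$. So $z^q=z^{q-2}(u^2+v^2)\geq u^q+k^{q-2}v^2$. By the choice of $k$, this integrates to $Q(z)\geq k^{q-2}M(z)$. Both $a$ and $M(z)$ are at least $M(u)$, and $0<\beta<1$. Hence \eqref{e:hat} gives
\begin{equation*}
Q(w)\geq k^{q-2}a^\beta M(z)^{1-\beta}\geq k^{q-2}M(u)=Q(u).
\end{equation*}

\textbf{Step 4. The gradient term.} Let $\phi_\epsilon=\arctan(v/u)$ in $B_R$, and $\phi_\epsilon=0$ elsewhere. Then $\phi_\epsilon\in H^1(\R^N)$, because $u\geq k$ in $B_R$ and $v$ is Lipschitz and vanishes outside $B_R$. From $u+iv=ze^{i\phi_\epsilon}$ we get
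\begin{equation*}
|\nabla u|^2+|\nabla v|^2=|\nabla z|^2+z^2|\nabla\phi_\epsilon|^2 .
\end{equation*}
By $z\geq k$ in $B_R$ and the Sobolev inequality, there is $c>0$ independent of $\epsilon$ with
\begin{equation}\label{e:gain}
A(u)+A(v)-A(z)\geq k^2\|\nabla\phi_\epsilon\|_2^2\geq c\|\phi_\epsilon\|_{2^*}^2=c\,\epsilon^{N-2}\|\phi_\epsilon(\epsilon\,\cdot)\|_{2^*}^2 .
\end{equation}
Fix $x\neq0$ and let $\epsilon\to0$. Then $\epsilon^{\frac{N-2}2}v(\epsilon x)\to U(x)>0$. On the other hand, $\epsilon^{\frac{N-2}2}u(\epsilon x)\to0$, because monotonicity gives
\begin{equation*}
|B_{\epsilon|x|}|\,u(\epsilon x)^{2^*}\leq\int_{B_{\epsilon|x|}}u^{2^*}\to0 .
\end{equation*}
So $\phi_\epsilon(\epsilon x)\to\pi/2$ for every $x\neq0$, and $\|\phi_\epsilon(\epsilon\,\cdot)\|_{2^*}\to\infty$ by Fatou's lemma. For small $\epsilon$, the gain in \eqref{e:gain} therefore exceeds the error in \eqref{e:v}, and $A(w)=A(z)<A(u)+S_\alpha b^{1/p}$.
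\end{proof}

Put
\begin{equation*}
\Lambda:=S_\alpha^{\frac p{p-1}},\qquad E_*:=\frac{p-1}{2p}\Lambda=\frac{2+\alpha}{2(N+\alpha)}S_\alpha^{\frac{N+\alpha}{2+\alpha}} .
\end{equation*}
Note that $\Lambda=S_\alpha\Lambda^{1/p}$, and that $\Lambda>\rho_0$ because $p(2-\theta)<2p-\theta$.

\begin{lemma}\label{l:level}
$\sigma_a<m_a+E_*$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:key} with $u=u_+$ and $\ell=b=\Lambda$. We get $w\in S_a$ with $\Psi_w<f:=\Psi_{u_+}+h_{\Lambda,\Lambda}$. Here $f(1)=m_a+E_*$ and $f'(1)=P(u_+)=0$. Since $A(w)\geq S_\alpha D(w)^{1/p}\geq\Lambda>\rho_0$, the number $\tau_0=(\rho_0/A(w))^{1/2}$ is less than $1$. Moreover $f(\tau_0)>\Psi_w(\tau_0)>0$ by Lemma \ref{l:barrier}. By Lemma \ref{l:fiber}, the critical point $1$ of $f$ must be its global maximum point. Hence
\begin{equation*}
\sigma_a\leq\Psi_w(\tau_w^-)<f(\tau_w^-)\leq f(1)=m_a+E_* .\qedhere
\end{equation*}
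\end{proof}

\begin{lemma}\label{l:attained}
The infimum \eqref{e:sigma} is attained by a nonnegative, radial, non-increasing function.
\end{lemma}

\begin{proof}
Let $\{u_n\}\subset S_a$ be minimizing for $\Phi$. By Lemma \ref{l:rearr} and dilation invariance, we may assume $u_n=u_n^*$ and $A(u_n)=1$. Along a subsequence, $u_n\to u$ weakly in $H^1(\R^N)$, strongly in $L^q(\R^N)$ and a.e., and
\begin{equation*}
A(u_n-u)\to\ell,\qquad D(u_n-u)\to b,\qquad \ell\geq S_\alpha b^{1/p}.
\end{equation*}
The limit $u$ is nonnegative, radial and non-increasing, with $M(u)\leq a$. By Lemma \ref{l:weak}(3),
\begin{equation}\label{e:limit}
\Psi_u(\tau)+h_{\ell,b}(\tau)=\lim_{n\to\infty}\Psi_{u_n}(\tau)\leq\sigma_a\qquad\text{for all }\tau>0 .
\end{equation}

If $u=0$, then $\ell=1$ and $b\leq S_\alpha^{-p}$. So $\sigma_a\geq h_{\ell,b}(\sqrt\Lambda)\geq E_*$, contrary to Lemma \ref{l:level} and $m_a<0$. Thus $u\neq0$.

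If $b>0$, then Lemma \ref{l:key} and \eqref{e:limit} give $w\in S_a$ with $\Psi_w(\tau)<\sigma_a$ for all $\tau>0$. At $\tau=\tau_w^-$ this contradicts \eqref{e:sigma}. Thus $b=0$.

Now \eqref{e:hat} and \eqref{e:limit} give $\Psi_{\hat u}\leq\Psi_u\leq\sigma_a$, so $\hat u$ is a minimizer.
\end{proof}

\begin{lemma}\label{l:critical}
If $u\in\mathcal P_{a,-}$ and $E(u)=\sigma_a$, then $u$ solves \eqref{e:main}.
\end{lemma}

\begin{proof}
By \eqref{e:fiber}, $\Psi_v(\tau)$ and $\Psi_v'(\tau)$ are $C^1$ functions of $(v,\tau)$. Since $\Psi_v''(\tau_v^-)<0$, the implicit function theorem shows that $v\mapsto\tau_v^-$ is $C^1$ on $S_a$. Differentiate $\Phi(v)=\Psi_v(\tau_v^-)$ at $v=u$, where $\tau_u^-=1$ and $\Psi_u'(1)=0$. This gives $\Phi'(u)=(E|_{S_a})'(u)$. The left side vanishes, because $u$ minimizes $\Phi$ on $S_a$.
\end{proof}

\textbf{Proof of Theorem \ref{t:second}}. Let $u$ be the minimizer from Lemma \ref{l:attained}, and let $u_-:=u_{\tau_u^-}\in\mathcal P_{a,-}$. Then $\sigma_a=E(u_-)>0$. By Lemmas \ref{l:critical} and \ref{l:poh}, $u_-$ is a positive solution. The upper bound is Lemma \ref{l:level}. \qed

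\section{Positivity, symmetry and decay at the second level}

\textbf{Proof of Theorem \ref{t:shape}}. Since $E(u)=\sigma_a>0$, Lemma \ref{l:poh} gives $u\in\mathcal P_{a,-}$. Put $v=|u|$. By Lemma \ref{l:rearr},
\begin{equation*}
\Psi_{u^*}\leq\Psi_v\leq\Psi_u\leq\sigma_a,
\end{equation*}
and by \eqref{e:sigma} all these are equalities at $\tau_{u^*}^-$. Hence $A(v)=A(u)$ and $D(u^*)=D(u)$. The first equality shows that $v\in\mathcal P_{a,-}$ and $E(v)=\sigma_a$. So $v$ is a positive solution with some $\lambda<0$, by Lemmas \ref{l:critical} and \ref{l:poh}. The second equality shows that $v$ is a translate of $u^*$.

Now let $p\geq2$, and translate so that $v=u^*$. As $v\in L^{2^*}(\R^N)$ is radial and non-increasing, $v\leq C|x|^{-\frac{N-2}2}$. Since $\alpha<\frac{N+\alpha}2<N$, we get
\begin{equation*}
I_\alpha\ast v^p\leq C\,I_\alpha\ast|x|^{-\frac{N+\alpha}2}=C'|x|^{-\frac{N-\alpha}2}.
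\end{equation*}
Therefore $(I_\alpha\ast v^p)v^{p-2}+\mu v^{q-2}\to0$ at infinity. With $\delta=\sqrt{-\lambda/2}$, it follows that $-\Delta v+\delta^2v\leq0$ outside some ball $B_{r_0}$. The function $g=Le^{-\delta|x|}$ satisfies $-\Delta g+\delta^2g\geq0$ there, and $g\geq v$ on $\partial B_{r_0}$ if $L$ is large. Testing with $(v-g)_+$ on $\R^N\setminus B_{r_0}$ gives $v\leq g$ on that set. \qed

\begin{thebibliography}{99}

\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CT} S. Chen, X. Tang, Another look at Schr\"odinger equations with prescribed mass, J. Differential Equations 386 (2024), 435--479; earlier version arXiv:2210.14503.

\bibitem{DW} Y. Ding, H.-Y. Wang, Normalized solutions to Schr\"odinger equations with critical exponent and mixed nonlocal nonlinearities, arXiv:2210.13895.

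\bibitem{GY} F. Gao, M. Yang, The Brezis--Nirenberg type critical problem for the nonlinear Choquard equation, Sci. China Math. 61 (2018), 1219--1242.

\bibitem{Jeanjean} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, Nonlinear Anal. 28 (1997), 1633--1659.

\bibitem{JJLV} L. Jeanjean, J. Jendrej, T. T. Le, N. Visciglia, Orbital stability of ground states for a Sobolev critical Schr\"odinger equation, J. Math. Pures Appl. 164 (2022), 158--179.

\bibitem{JL} L. Jeanjean, T. T. Le, Multiple normalized solutions for a Sobolev critical Schr\"odinger equation, Math. Ann. 384 (2022), 101--134.

\bibitem{Li} X. Li, Standing waves to upper critical Choquard equation with a local perturbation: multiplicity, qualitative properties and stability, arXiv:2104.09317.

\bibitem{LM} X. Li, S. Ma, Choquard equations with critical nonlinearities, Commun. Contemp. Math. 22 (2020), 1950023.

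\bibitem{Lieb} E. H. Lieb, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, Stud. Appl. Math. 57 (1977), 93--105.

\bibitem{LL} E. H. Lieb, M. Loss, Analysis, 2nd ed., American Mathematical Society, Providence, 2001.

\bibitem{MVS} V. Moroz, J. Van Schaftingen, Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics, J. Funct. Anal. 265 (2013), 153--184.

\bibitem{MVS-guide} V. Moroz, J. Van Schaftingen, A guide to the Choquard equation, J. Fixed Point Theory Appl. 19 (2017), 773--813.

\bibitem{Shibata} M. Shibata, A new rearrangement inequality and its application for $L^2$-constraint minimizing problems, Math. Z. 287 (2017), 341--359.

\bibitem{Soave} N. Soave, Normalized ground states for the NLS equation with combined nonlinearities: the Sobolev critical case, J. Funct. Anal. 279 (2020), 108610.

\bibitem{Tar} G. Tarantello, On nonhomogeneous elliptic equations involving critical Sobolev exponent, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 281--304.

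\bibitem{WW} J. Wei, Y. Wu, Normalized solutions for Schr\"odinger equations with critical Sobolev exponent and mixed nonlinearities, J. Funct. Anal. 283 (2022), 109574.

\bibitem{Weinstein} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, Comm. Math. Phys. 87 (1983), 567--576.

\bibitem{Willem} M. Willem, Minimax Theorems, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
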